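\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cl}{{\rm cl}}
\newcommand{\clb}{{\rm cl}^{(*)}}
\newcommand{\si}{{\rm si}}
\newcommand{\co}{{\rm co}}
\newcommand{\del}{\backslash}

\title[Elastic elements in the presence of fans]{A splitter theorem for elastic elements\\ in the presence of fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. An element $e$ is \emph{$N$-elastic} if $\si(M/e)$ and $\co(M\del e)$ are both $3$-connected with $N$-minors. Drummond and Semple showed that an $N$-revealing element forces two $N$-elastic elements, provided $M$ has no $4$-element fans and no $\Theta$-separators revealing $N$. We prove that, when $M$ has rank and corank at least four, the first proviso can be dropped and the second weakened. Under the weakened proviso, every $N$-revealing element is obtained from the $N$-elastic elements by taking closures and coclosures. We also give, for every $k$ and with neither proviso, an irredundant list of structures one of which must occur if $M$ has an $N$-revealing element and exactly $k$ $N$-elastic elements.
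\end{abstract}

\maketitle

\section{Introduction}

Tutte's Wheels-and-Whirls Theorem~\cite{tut66} and Seymour's Splitter Theorem~\cite{sey80} find an element that can be removed from a $3$-connected matroid without losing $3$-connectivity, but they offer no choice between deletion and contraction. Nor does Bixby's Lemma~\cite{bix82}, by which every element $e$ of a $3$-connected matroid $M$ has at least one of $\si(M/e)$ and $\co(M\del e)$ $3$-connected. Theorems in which the operation is dictated by a fixed basis were obtained in~\cite{bre14,oxl08,whi13}. Drummond, Gershkoff, Jowett, Semple, and Singh~\cite{dru21} asked for an \emph{elastic} element, one for which both matroids are $3$-connected. They found four such elements in the absence of two obstructions, $4$-element fans and $\Theta$-separators. Drummond and Semple~\cite{dru23} proved the corresponding splitter theorem, and elastic elements have since been used in the study of excluded minors~\cite{bosw}. Here we show that the first obstruction is not needed, and we describe what forces the number of elastic elements to be small.

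Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. An element $e$ is \emph{$N$-flexible} if $M/e$ and $M\del e$ both have $N$-minors. It is \emph{$N$-elastic} if $\si(M/e)$ and $\co(M\del e)$ are both $3$-connected and both have $N$-minors. It is \emph{$N$-revealing} if one of these last two matroids has an $N$-minor but is not $3$-connected.

For $n\ge3$, the matroid $\Theta_n$ of~\cite{oxl00} has elements $w_1,\ldots,w_n$ and $z_1,\ldots,z_n$. Writing $Z=\{z_1,\ldots,z_n\}$, its circuits are the sets
\[
\{w_i,w_j,w_k\},\qquad (Z-z_i)\cup w_i,\qquad (Z-z_i)\cup\{w_j,w_k\},
\]
with $i,j,k$ distinct. Put $\Theta_n^-=\Theta_n\del w_n$. Suppose that $r(M),r^*(M)\ge4$. A set $S$ is a \emph{$\Theta$-separator} of $M$ if, for some $M'\in\{M,M^*\}$, the restriction $M'|S$ is a copy of $\Theta_n$ or $\Theta_n^-$ in which $Z$ has corank two in $M'$. We call $Z$ its \emph{core}. The separator \emph{reveals} $N$ if its core contains an $N$-revealing element. The following is the main result of~\cite{dru23}.

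\begin{theorem}[Drummond and Semple]\label{old}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, and suppose that $M$ has an $N$-revealing element. If $M$ has neither a $4$-element fan nor a $\Theta$-separator revealing $N$, then it has two $N$-elastic elements.
\end{theorem}

A \emph{fan} is a set with an ordering $(f_1,\ldots,f_n)$, where $n\ge3$, whose consecutive triples are alternately triangles and triads. If $n\ge4$, then $f_1$ and $f_n$ are its \emph{ends} and its other elements are \emph{internal}. Such a fan is \emph{pendant} if, whenever $f$ is internal and $(A,\{f\},B)$ is a vertical $3$-separation of $M$ or $M^*$, one of $A\cup f$ and $B\cup f$ is a fan. The $\Theta$-separators with five elements are precisely the $5$-element fans. We regard all larger $\Theta$-separators as pendant. Our first result is the following.

\begin{theorem}\label{main}
Let $M$ be a $3$-connected matroid with $r(M),r^*(M)\ge4$, and let $N$ be a $3$-connected minor of $M$ that is not revealed by any pendant $\Theta$-separator. If $M$ has an $N$-revealing element, then $M$ has at least two $N$-elastic elements.
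\end{theorem}

Thus $4$-element fans may be present without restriction, and a longer fan matters only if it is pendant. This is so even though a maximal $4$-element fan need not contain any elastic element~\cite{dru21}. When the rank or corank is at most three, $\Theta$-separators are not defined, and it is enough to exclude $5$-element fans (Proposition~\ref{lowrank}). These two results together contain Theorem~\ref{old}.

Theorem~\ref{main} comes from a stronger statement, in which no structure is excluded.

\begin{theorem}\label{generate}
Let $M$ be a $3$-connected matroid with $r(M),r^*(M)\ge4$, and let $N$ be a $3$-connected minor of $M$. Let $R$ be the set of elements that are $N$-flexible or $N$-revealing, and let $D$ be the set of $N$-elastic elements. Let $C$ be the union of those cores of pendant $\Theta$-separators that consist of $N$-flexible elements. Then $R-(C\cup D)$ has an ordering $(e_1,\ldots,e_m)$ in which each $e_i$ is in the closure or the coclosure of $C\cup D\cup\{e_1,\ldots,e_{i-1}\}$.
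\end{theorem}

Under the hypothesis of Theorem~\ref{main}, the set $C$ is empty, so the $N$-elastic elements generate all of $R$. An ordering of this kind was obtained in \cite[Theorem~1.6]{dru23} when $|D|=2$ and there are no $4$-element fans. In the setting of contraction alone, Costalonga~\cite{cos} uses the related idea of an element spanned by contractible elements.

We next consider an arbitrary number of $N$-elastic elements. A \emph{strand} is a maximal segment or a maximal cosegment with at least three elements. If a strand $L$ is a segment, a \emph{partner} of $x\in L$ is an element $w\notin L$ such that $(L-x)\cup w$ is a cocircuit. Partners in cosegments are defined dually. The \emph{deficiency} of a strand is the number of its elements that have no partner. The cores of $\Theta$-separators are exactly the strands of deficiency at most one, and the triangle and triad of a $4$-element fan have deficiency at most two. A strand is \emph{$N$-flexible} if all but at most one of its elements are $N$-flexible.

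\begin{theorem}\label{count}
Let $M$ be a $3$-connected matroid with $r(M),r^*(M)\ge4$, and let $N$ be a $3$-connected minor of $M$. Suppose that $M$ has an $N$-revealing element and exactly $k$ $N$-elastic elements. Then at least one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $M$ has an $N$-flexible strand of deficiency at most $k$;
\item $k=0$, and $M$ has a pendant $6$-element fan whose internal elements are $N$-flexible;
\item $k\ge4$, and $M$ has a $3$-separation $(S,T)$ such that $|S|\ge4$, the set $T$ is closed and coclosed, and every element of $S$ is $N$-elastic.
\end{enumerate}
\end{theorem}

For instance, there are three $N$-elastic elements unless some $N$-flexible strand has deficiency at most two, and four unless some $N$-flexible strand has deficiency at most three. Examples in Section~\ref{sec:few} show that no outcome can be omitted, that the bound in (i) is best possible for every $k$, and that the bound in Theorem~\ref{main} is attained.

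The condition on fans can also be removed from the wheels-and-whirls theorem of~\cite{dru21} and from \cite[Theorem~1.5]{dru23}. A matroid has \emph{path-width at most $w$} if its ground set has an ordering all of whose initial segments are $w$-separating.

\begin{theorem}\label{width}
Let $M$ be a $3$-connected matroid with $r(M),r^*(M)\ge4$ and no pendant $\Theta$-separators. If $M$ has exactly $k$ elastic elements, then $k\ge4$ and $M$ has path-width at most $k-1$.
\end{theorem}

We do not claim that this bound on path-width is sharp for $k>4$.

The arguments of~\cite{dru21,dru23}, which develop those of~\cite{oxl08}, examine a minimal side of a vertical $3$-separation and stop if that side is a fan. We use induction over all $3$-separating sets other than segments, cosegments, and fans. The main new step, Lemma~\ref{descent}, lets the induction pass through a fan that is not pendant.

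Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:thick} analyses the $3$-separating sets just mentioned. Theorems~\ref{main}, \ref{generate}, and~\ref{width} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:few} contains the proof of Theorem~\ref{count} and the examples. Undefined terms are as in~\cite{ox11}, and results of~\cite{dru23} are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $M$ is a $3$-connected matroid with ground set $E$ and with $r(M),r^*(M)\ge4$, and $N$ is a $3$-connected minor of $M$.

\subsection*{Connectivity}

Write $\lambda(X)=r(X)+r(E-X)-r(M)=r(X)+r^*(X)-|X|$. A set $X$ is \emph{$w$-separating} if $\lambda(X)\le w-1$. Let $X$ and $Y$ be $3$-separating. By submodularity, $X\cup Y$ is $3$-separating if $|X\cap Y|\ge2$, and $X\cap Y$ is $3$-separating if $|E-(X\cup Y)|\ge2$. We call this \emph{uncrossing}.

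Put $\clb(X)=\cl(X)\cup\cl^*(X)$. For a partition $(X,\{e\},Y)$ of $E$, we have $e\in\cl(X)$ if and only if $e\notin\cl^*(Y)$. Hence $\lambda(X\cup e)-\lambda(X)$ is $-1$, $0$, or $1$ according as $e$ lies in both, exactly one, or neither of $\cl(X)$ and $\cl^*(X)$. We use these facts without comment.

The partition $(X,\{e\},Y)$ is a \emph{path at $e$} if $X$ and $Y$ are $3$-separating and $|X|,|Y|\ge2$. In that case, exactly one of $e\in\cl(X)\cap\cl(Y)$ and $e\in\cl^*(X)\cap\cl^*(Y)$ holds, and we speak of a \emph{guts} or a \emph{coguts} path, respectively. A \emph{vertical $3$-separation} is a guts path with $r(X),r(Y)\ge3$. A \emph{cyclic $3$-separation} is a vertical $3$-separation of $M^*$; equivalently, it is a coguts path in which $X$ and $Y$ both contain circuits. A path at $e$ is vertical or cyclic precisely when $X\cup e$ and $Y\cup e$ both have rank and corank at least three. The next lemma is \cite[Lemma~2.5]{dru23}; see also~\cite{oxl08}. It holds for every $3$-connected matroid.

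\begin{lemma}\label{vertical}
The matroid $\si(M/e)$ fails to be $3$-connected exactly when there is a vertical $3$-separation $(X,\{e\},Y)$. The dual statement holds for $\co(M\del e)$ and cyclic $3$-separations.
\end{lemma}

The \emph{interior} of a set $S$ is $S^\circ=S-\clb(E-S)$. It consists of the elements that lie in both a circuit and a cocircuit contained in $S$. So $S_1\subseteq S_2$ implies $S_1^\circ\subseteq S_2^\circ$. If $S$ is $3$-separating, $|S|\ge3$, and $|E-S|\ge2$, then an element $e$ of $S$ is outside $S^\circ$ if and only if $S-e$ is $3$-separating.

\begin{lemma}\label{interior}
Let $S$ be $3$-separating with $|E-S|\ge2$. If $r(S)\ge3$, then $S\cap\cl(E-S)\subseteq\cl(S^\circ)$. Dually, if $r^*(S)\ge3$, then $S\cap\cl^*(E-S)\subseteq\cl^*(S^\circ)$.
\end{lemma}

\begin{proof}
Let $T=E-S$ and $S_1=E-\cl(T)$. As $r(S)\ge3$, the set $T$ does not span $M$. So $S_1$ contains a cocircuit, and $\lambda(S_1)\ge2=\lambda(S)$. Thus $r(S_1)=r(S)$. Each $e\in S\cap\cl(T)$ therefore lies in a circuit contained in $S_1\cup e$. The other elements of this circuit avoid $\cl(T)$ and, by orthogonality, avoid $\cl^*(T)$. Hence they are in $S^\circ$.
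\end{proof}

\subsection*{Strands and $\Theta$-separators}

A \emph{segment} is a set of rank two, and a \emph{cosegment} is a set of corank two. A cocircuit that meets a segment contains all but at most one of its elements. As $M$ is $3$-connected and $|E|\ge8$, every cocircuit has rank at least three. In particular, no triangle is a triad, and no triad meets a segment with at least four elements. The dual statements also hold.

\begin{lemma}\label{strand}
Let $Z$ be a strand that is a cosegment.
\begin{enumerate}[{\rm (i)}]
\item If $z\in Z$ has a partner, then $\co(M\del z)$ is not $3$-connected.
\item If $W$ consists of one partner for each of at least $|Z|-1$ elements of $Z$, then $W\cup Z$ is a $\Theta$-separator with core $Z$.
\end{enumerate}
Conversely, the core of any $\Theta$-separator is a strand of deficiency at most one.
\end{lemma}

\begin{proof}
Let $w$ be a partner of $z$, and let $A=(Z-z)\cup w$. Both $A$ and $A\cup z$ are $3$-separating, and $z\in\cl^*(A)$. Since $r^*(A\cup z)\le3<r^*(M)$, the set $B=E-(A\cup z)$ contains a circuit. So $(A,\{z\},B)$ is a cyclic $3$-separation, proving (i).

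For (ii), write $Z=\{z_1,\ldots,z_n\}$, and let $w_i$ be the chosen partner of $z_i$, when there is one. As $\lambda(Z)=2=r^*(Z)$, the set $Z$ is independent. So $Z\cup w_i$ contains a unique circuit, and the $w_i$ are distinct. Since $W\subseteq\cl(Z)\cap\cl(E-Z)$, we have $r(W)=2$. A circuit in $W\cup Z$ that meets $Z$ omits at most one element of $Z$ and contains one or two elements of $W$. It therefore has the form $(Z-z_i)\cup w_i$ or $(Z-z_i)\cup\{w_j,w_k\}$, with $i,j,k$ distinct. Each set of the second form is dependent and contains no other candidate, so it is a circuit. This proves (ii).

Finally, let $Z$ be a core with $M'=M$, and suppose that $y\in\cl^*(Z)-Z$. Orthogonality with the circuits $(Z-z_i)\cup w_i$, for $i=1,2$, gives $w_1=y=w_2$, a contradiction. So $Z$ is a strand, and at most one of its elements has no partner.
\end{proof}

The next lemma is essentially from \cite[Section~4]{dru21}, and we follow that paper in uncrossing in $M\del g$. We include a proof for completeness.

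\begin{lemma}\label{cap}
Let $S=L_0\cup g$ be a cocircuit, where $L_0$ is a segment with $|L_0|\ge3$, and let $L$ be the strand $\cl(L_0)$. Then $L-L_0$ has at most one element, and such an element has $g$ as a partner. If at least two elements of $L_0$ are not elastic, then every non-elastic element of $L_0$ has a partner.
\end{lemma}

\begin{proof}
As $r(S)=3$, we have $g\notin L$, and the first assertion follows by orthogonality. Let $x\in L_0$ be non-elastic.

Suppose that $(A,\{x\},B)$ is a cyclic $3$-separation, with $g\in A$. Since $x\notin\cl(A)\cup\cl(B)$, we have $L_0=\{a,x,b\}$ with $a\in A$ and $b\in B$. Then $b$ is in both the closure and the coclosure of $A\cup x$. So $\lambda(B-b)=1$, which is impossible as $|B|\ge3$.

Hence there is a vertical $3$-separation $(A_x,\{x\},B_x)$ with $g\in A_x$. We have
\begin{equation}\label{eq:line}
\cl(A_x)\cap L=\{x\}.
\end{equation}
Otherwise $S\subseteq\cl(A_x)$, so $(B_x\cup x)^\circ$ avoids the cocircuit $S$. Yet this interior spans $x$ by Lemma~\ref{interior}.

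Let $y\in L_0-x$ also be non-elastic, and choose $(A_y,\{y\},B_y)$ in the same way. By \eqref{eq:line} and its analogue for $y$, neither of $A_x$ and $A_y$ contains the other. Let $\lambda'$ be the connectivity function of the connected matroid $M\del g$. As $g\in\cl^*(L)$, we have $\lambda'(A_x-g)=\lambda'(A_y-g)=1$. Submodularity gives
\[
\lambda'(A_x-A_y)+\lambda'(A_y-A_x)\le2,
\]
so both terms equal one. Now $y\in\cl(A_y)$, but $y\notin\cl(A_y-g)$ since $A_y-g$ avoids $S$. Thus $g\in\cl((A_y-g)\cup y)$, and so $\lambda(A_x-A_y)=\lambda'(A_x-A_y)=1$. Hence $|A_x-A_y|=1$. By symmetry, $A_y-A_x$ consists of a single element $v$.

It follows that $|A_x\cap A_y|\ge2$. By uncrossing, $J=E-(A_x\cup A_y)$ is $3$-separating. Also $L\subseteq J\cap\cl(E-J)$, so $J^\circ$ avoids $S$ and cannot span $x$. Lemma~\ref{interior} gives $r(J)=2$, that is, $J=L$. Therefore $B_x=(L-x)\cup v$. As $r(B_x)=3$, the flat $\cl(A_x)$ is a hyperplane. Its complement is a cocircuit contained in $B_x$. This cocircuit contains $L-x$ by \eqref{eq:line}, and has rank at least three, so it equals $B_x$. Thus $v$ is a partner of $x$.
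\end{proof}

\begin{lemma}\label{twopartners}
If a strand $L$ has at least four elements, at least two of which have partners, then every element of $L$ without a partner is elastic.
\end{lemma}

\begin{proof}
By duality, assume that $L$ is a segment. Let $y,y'\in L$ have partners, and let $g$ be a partner of $y$. By the dual of Lemma~\ref{strand}(i), $y'$ is not elastic. Now apply Lemma~\ref{cap} to the cocircuit $(L-y)\cup g$.
\end{proof}

\subsection*{Separations and minors}

The next lemma is a variant of \cite[Lemma~4.5]{bre14} and \cite[Lemmas~3.1 and~3.2]{dru23}.

\begin{lemma}\label{minor}
\begin{enumerate}[{\rm (i)}]
\item An element is $N$-elastic if and only if it is elastic and $N$-flexible.
\item Let $(X,\{e\},Y)$ be a vertical $3$-separation such that $M/e$ has an $N$-minor, or a cyclic $3$-separation such that $M\del e$ has an $N$-minor. Then one of $(X\cup e)^\circ$ and $(Y\cup e)^\circ$ consists of $N$-flexible elements.
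\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $|E(N)|\le3$. Then $N$ is a minor of $U_{1,3}$ or $U_{2,3}$, and so of every connected matroid with rank and corank at least two. Such matroids include $M/e$ and $M\del e$ for every $e$. They also include $\si(M/e)$ and $\co(M\del e)$ when $e$ is elastic. So the lemma holds.

Now let $|E(N)|\ge4$. Then $N$ is simple and cosimple, which gives (i). For (ii), assume by duality that the separation is vertical. The connected matroid $M/e$ is the $2$-sum of matroids $M_X$ and $M_Y$ on $X\cup p$ and $Y\cup p$. As $N$ is $3$-connected, one of these, say $M_Y$, has an $N$-minor. Let $x\in(X\cup e)^\circ$. Then $x$ is in neither the closure nor the coclosure of $Y$ in $M/e$. So $\{x,p\}$ is neither a circuit nor a cocircuit of $M_X$. Hence $p$ is neither a loop nor a coloop of $M_X/x$ or of $M_X\del x$. It follows that $M/e/x$ and $M/e\del x$ both have $M_Y$-minors.
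\end{proof}

\begin{lemma}\label{spread}
If an $N$-flexible element of a strand has a partner, then every element of the strand is $N$-flexible. If the core of a $\Theta$-separator contains two $N$-flexible elements, then all of its elements are $N$-flexible and the separator reveals $N$.
\end{lemma}

\begin{proof}
If $|E(N)|\le3$, then every element is $N$-flexible, and every $\Theta$-separator reveals $N$ by \cite[Lemma~2.15]{dru23}. So let $|E(N)|\ge4$. By duality, assume that the strand $Z$ is a cosegment. Let $z\in Z$ be $N$-flexible with partner $w$, and let $y\in Z-z$. The set $Z-z$ lies in a series class of $M\del z$. So $M\del z/y$ and $M\del z/(Z-\{y,z\})$ both have $N$-minors. In the latter matroid, $y$ is parallel to $w$. Hence $y$ is $N$-flexible.

If a core contains two $N$-flexible elements, then one of them has a partner. That element is $N$-revealing by Lemma~\ref{strand}(i).
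\end{proof}

\section{Thick Sets}\label{sec:thick}

A \emph{thin ordering} of a set is one in which every three consecutive elements form a triangle or a triad. A set is \emph{thin} if it has a thin ordering. Since no triad meets a segment with at least four elements, and dually, the thin sets with at least three elements are exactly the segments, cosegments, and fans of that size.

A set $S$ is \emph{thick} if it is $3$-separating, is not thin, and has $|E-S|\ge3$. A thick set has at least four elements, and has rank and corank at least three. A path $(A,\{f\},B)$ is \emph{rigid} if $A\cup f$ and $B\cup f$ are both thick. An element is \emph{rigid} if there is a rigid path at it.

For a vertical or cyclic $3$-separation $(A,\{f\},B)$, each of $A\cup f$ and $B\cup f$ is either thick or a fan with at least four elements. So a fan is pendant if and only if none of its internal elements is rigid. Note also that the internal elements of a fan $P$ lie in $P^\circ$.

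\begin{lemma}\label{order}
Let $(A,\{f\},B)$ be a guts path, and let $\{g,f,h\}$ be a triad. Then $g$ and $h$ lie on opposite sides of the path, say $g\in A$ and $h\in B$. Every thin set $P$ with $\{g,f\}\subseteq P\subseteq A\cup f$ has a thin ordering that ends with $g,f$.
\end{lemma}

\begin{proof}
The first assertion holds as $f\notin\cl^*(A)\cup\cl^*(B)$. For the second, we may assume that $|P|\ge4$. Then $P$ is not a segment, as it meets a triad. Moreover, no triad contained in $P$ contains $f$. So $P$ is a fan $(\ldots,p_3,p_2,f)$ in which $\{p_3,p_2,f\}$ is a triangle. By orthogonality, $g\in\{p_2,p_3\}$. If $|P|=4$, then $p_2$ and $p_3$ may be interchanged. If $|P|\ge5$, then $\{p_5,p_4,p_3\}$ is a triangle avoiding $f$ and $h$, so it avoids $g$. Hence $g=p_2$.
\end{proof}

\begin{lemma}\label{shift}
Let $(a,g,f,b)$ be a fan in which $f$ is rigid. Then there is a rigid guts path at one of $f$ and $g$, and a rigid coguts path at the other. Consequently, in a fan with at least four elements, either all internal elements are rigid or none is.
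\end{lemma}

\begin{proof}
Let $(A,\{f\},B)$ be a rigid path. By duality, assume that it is a guts path. By the symmetry between $a$ and $b$, assume that $\{g,f,b\}$ is a triad and $\{a,g,f\}$ is a triangle. Say $g\in A$ and $b\in B$. Then $(A-g,\{g\},B\cup f)$ is a coguts path. We apply the dual of Lemma~\ref{order} to this path and the triangle $\{a,g,f\}$.

If $A$ is thin, it has a thin ordering ending with $a,g$, and appending $f$ shows that $A\cup f$ is thin. If $B\cup\{f,g\}$ is thin, it has a thin ordering ending with $f,g$, so $B\cup f$ is thin. Both conclusions are false, so the new path is rigid.
\end{proof}

\begin{lemma}\label{descent}
Let $P$ be a fan with at least four elements that is not pendant. Let $S$ be a thick set containing three consecutive elements of $P$. Then $S$ has a thick proper subset $S_1$ such that $S_1-S_1^\circ$ contains an internal element of $P$.
\end{lemma}

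\begin{proof}
By duality, assume that the three elements form a triad. Two of them are the internal elements of a fan formed by four consecutive elements of $P$. By Lemma~\ref{shift}, we may label the triad $\{g,f,h\}$ so that $f$ is internal in $P$ and there is a rigid guts path $(A,\{f\},B)$ with $g\in A$ and $h\in B$. Put
\[
T=E-S,\qquad S_A=S\cap(A\cup f),\qquad S_B=S\cap(B\cup f).
\]
Each of $S_A$ and $S_B$ is a proper subset of $S$ that contains $f$ outside its interior. So it suffices to show that one of them is thick.

As $|T|\ge3$, we may assume that $|B\cap T|\ge2$. By uncrossing, $S_A$ is $3$-separating, so we may assume that it is thin. By Lemma~\ref{order}, it has a thin ordering $(p_1,\ldots,p_m)$ with $p_{m-1}=g$ and $p_m=f$. Since $A\cup f$ is not thin, $A\cap T\ne\emptyset$.

Suppose that $A\cap T=\{t\}$. Then $m\ge3$, and $(p_1,\ldots,p_m,h)$ is a thin ordering. Start with $B\cup f$ and add, in decreasing order of $i$, the elements $p_i$ with $3\le i<m$. Each is in the closure or coclosure of the elements already present, so the resulting set is $3$-separating. Its complement $\{t,p_1,p_2\}$ is therefore a triangle or a triad. But then $(t,p_1,\ldots,p_m)$ is a thin ordering of $A\cup f$, a contradiction.

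Hence $|A\cap T|\ge2$, and $S_B$ is $3$-separating by uncrossing. If $S_B$ were thin, Lemma~\ref{order} would give it a thin ordering beginning with $f,h$. Joining this at $f$ to the ordering of $S_A$ would show that $S$ is thin. So $S_B$ is thick.
\end{proof}

We next deal with short pendant fans.

\begin{lemma}\label{short}
Let $P$ be a pendant fan.
\begin{enumerate}[{\rm (i)}]
\item If $|P|=4$, then either both internal elements of $P$ are elastic, or they are both internal elements of a pendant $5$-element fan.
\item If $P=(f_1,\ldots,f_5)$, then $f_3$ is elastic, or $f_3$ has a partner in the strand $\{f_2,f_3,f_4\}$, or the ordering of $P$ extends at one end to a pendant $6$-element fan.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an internal element that is not elastic. As $f$ is not rigid, there is a vertical or cyclic $3$-separation $(A,\{f\},B)$ in which $A\cup f$ is a fan. Since $f\notin(A\cup f)^\circ$, it is an end of that fan. So there is a fan $(f,x,y,w)$. Any longer fan that we find in which $f$ is internal is pendant, by Lemma~\ref{shift}.

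For (i), let $P=(a,g,f,b)$. By duality, assume that $\{f,x,y\}$ is a triangle. By symmetry, assume that $\{a,g,f\}$ is a triangle. By orthogonality, $\{x,y\}$ contains $g$ or $b$. If it contains $g$, then $\{x,y\}=\{a,g\}$, as no $4$-element segment meets a triad. Here $w\ne b$, as no $4$-element cosegment meets a triangle, so $(w,a,g,f,b)$ is a fan. Otherwise $\{x,y\}=\{b,c\}$ with $c\ne g$. Here $c\ne a$, as $P$ is not a segment, so $(a,g,f,b,c)$ is a fan.

For (ii), take $f=f_3$, and assume by duality that $Z=\{f_2,f_3,f_4\}$ is a triad. As $r(P)\le3$ and $\lambda(P)\ge2$, we have $r^*(P)\ge4$. So $Z$ is the only triad in $P$. If $\{f_3,x,y\}$ is a triad, then orthogonality with the two triangles of $P$ puts it inside $P$. It therefore equals $Z$, and $w$ is a partner of $f_3$. If $\{f_3,x,y\}$ is a triangle, then, after possibly reversing $P$, it contains $f_2$, and so it equals $\{f_1,f_2,f_3\}$. Now $\{w,f_1,f_2\}$ is a triad, so $w\notin P$ and $(w,f_1,\ldots,f_5)$ is a fan.
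\end{proof}

The following proposition drives both of our inductive arguments.

\begin{proposition}\label{structure}
Let $S$ be thick and let $f\in S^\circ$. Then at least one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $f$ lies in a thick set $S_1$ with $|S_1|<|S|$ and $S_1^\circ\subseteq S^\circ$;
\item $f$ lies in a fan with at least four elements that has all of its internal elements in $S^\circ$ and at least one end in $S$;
\item $|S-S^\circ|=1$ and, up to duality, $S$ is a cocircuit and $S^\circ$ is a segment;
\item $S=S^\circ$ and $f$ is elastic;
\item $S=S^\circ$ and, up to duality, $S$ is a rank-$3$ cocircuit that is the union of two segments meeting in $f$, each with at least three elements.
\end{enumerate}
Moreover, {\rm (e)} holds for at most one element $f$ of $S$.
\end{proposition}

\begin{proof}
Let $T=E-S$. Suppose first that there is an element $g\in S-S^\circ$. Then $S-g$ is $3$-separating and contains $f$. If $S-g$ is thick, then (a) holds. If it is a fan with at least four elements, then (b) holds. So, by duality, we may assume that $S-g$ is a segment.

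As $S$ is not thin, $g\notin\cl(S-g)$. Thus $r(S)=3$, and $\cl(T)$ is a hyperplane avoiding $g$. Its complement $C^*$ is a $3$-separating cocircuit with $S^\circ\subseteq C^*\subseteq S$, and it omits at most one element of $S-g$. If $C^*=S$, then $S^\circ=S-g$ and (c) holds. Suppose that $C^*\ne S$. If $|C^*|=3$, then $S$ is a fan, a contradiction. So $|C^*|\ge4$. Then $C^*$ contains no triad and is not a segment. Hence it is thick, and (a) holds.

Now suppose that $S=S^\circ$, so $T$ is closed and coclosed. We may assume that $f$ is not elastic. Let $(A,\{f\},B)$ be a vertical or cyclic $3$-separation. As $f\notin\clb(T)$, the set $A$ meets $S$. If $A\cap S=\{a\}$, then $|A\cap T|\ge2$. By uncrossing, $T\cup a$ is then $3$-separating, contradicting $a\in S^\circ$. By symmetry, both $S_A=S\cap(A\cup f)$ and $S_B=S\cap(B\cup f)$ have at least three elements. We may assume that $|B\cap T|\ge2$, so $S_A$ is $3$-separating.

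Suppose that $|A\cap T|\le1$, and let $S_1=A\cup f$. Then $|S_1|\le|S_A|+1<|S|$. If $A\cap T=\{t\}$, then $t\notin S_1^\circ$, because $S_1-t=S_A$ is $3$-separating. So $S_1^\circ\subseteq S=S^\circ$. Now $S_1$ is thick or is a fan with at least four elements, and (a) or (b) holds accordingly.

Suppose that $|A\cap T|\ge2$. Then $S_B$ is also $3$-separating. If (a) and (b) fail, each of $S_A$ and $S_B$ is a segment or a cosegment. By duality, assume that $(A,\{f\},B)$ is a guts path. Then $f\notin\cl^*(A)\cup\cl^*(B)$, so both are segments. Hence $r(S)=3$, the closed set $T$ is a hyperplane, and (e) holds.

In this last case, $r^*(S)=|S|-1\ge4$, so the dual form of (e) cannot hold. Also, every triangle in $S$ lies in $S_A$ or $S_B$. So $f$ is the only element satisfying (e).
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{generate}, and~\ref{width}}\label{sec:proofs}

We first prove a statement in which no minor appears. For $U\subseteq E$, a set $F\subseteq E$ is \emph{$U$-saturated} if
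\begin{enumerate}[(S1)]
\item $F$ contains every elastic element of $U$;
\item $F$ contains every core of a pendant $\Theta$-separator that meets $U$ in at least two elements of the core; and
\item $U\cap\clb(F)\subseteq F$.
\end{enumerate}

\begin{lemma}\label{fanabsorb}
Let $F$ be $U$-saturated. Let $P$ be a fan with at least four elements whose internal elements lie in $U$. Then $P\cap U\subseteq F$ provided that
\begin{enumerate}[{\rm (i)}]
\item $P$ is pendant, or
\item some internal element of $P$ lies in $S-S^\circ$, where $S$ is a thick set with $S^\circ\subseteq U$ and $S\cap U\subseteq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that $F$ contains two of some three consecutive elements of $P$. Indeed, the middle one of the three is internal, so (S3) then puts two consecutive elements in $F$. Repeated use of (S3) along the fan gives $P\cap U\subseteq F$.

Assume (i). If $|P|\ge5$, any five consecutive elements form a pendant $\Theta$-separator with core in $U$, and (S2) applies. If $|P|=4$, then Lemma~\ref{short}(i), together with (S1) or (S2), puts both internal elements in $F$.

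Assume (ii), and let $f$ be the given internal element. Then $f\in S\cap U\subseteq F$. By duality, assume that $f\in\cl(E-S)$. Lemma~\ref{interior} gives $f\in\cl(S^\circ)$. Some three consecutive elements of $P$ form a triad containing $f$. By orthogonality, another element of this triad lies in $S^\circ$, and so in $F$.
\end{proof}

\begin{proposition}\label{local}
If $F$ is $U$-saturated and $S$ is a thick set with $S^\circ\subseteq U$, then $S\cap U\subseteq F$.
\end{proposition}

\begin{proof}
We use induction on $|S|$. By Lemma~\ref{interior} and (S3), it suffices to show that $S^\circ\subseteq F$. Let $f\in S^\circ$, and consider the outcomes of Proposition~\ref{structure}.

In case (a), $f\in F$ by induction. In case (d), $f\in F$ by (S1).

In case (b), let $P$ be the fan. If $P$ is pendant, then $f\in F$ by Lemma~\ref{fanabsorb}(i). Otherwise, as $S$ contains three consecutive elements of $P$, Lemma~\ref{descent} supplies a thick proper subset $S_1$ of $S$. By induction, $S_1\cap U\subseteq F$. So $f\in F$ by Lemma~\ref{fanabsorb}(ii).

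In case (c), assume by duality that $S^\circ$ is a segment. If two of its elements are elastic, then $S^\circ\subseteq F$ by (S1) and (S3). Otherwise at least two of its elements are not elastic. By Lemma~\ref{cap}, the strand $L=\cl(S^\circ)$ then has at most one element without a partner, and such an element is elastic. Choose a partner for every element of $L$ that has one. By the dual of Lemma~\ref{strand}(ii), we obtain a $\Theta$-separator with core $L$. It either has at least six elements, or is a $5$-element fan whose middle element is elastic. By Lemma~\ref{shift}, it is pendant in both cases. So $S^\circ\subseteq F$ by (S2).

In case (e), every element of $S-f$ falls under an earlier case, and so lies in $F$. As $f\in\cl(S-f)$, it follows from (S3) that $f\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generate}]
Let $U$ be the set of $N$-flexible elements. Form $F$ from $C\cup D$ by repeatedly adding an element of $R$ that is in the closure or coclosure of the current set, until this is no longer possible. By Lemmas~\ref{minor}(i) and~\ref{spread}, $F$ is $U$-saturated. We must show that each $e\in R-D$ is in $F$.

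Such an element is $N$-revealing, or is $N$-flexible and not elastic. By Lemmas~\ref{vertical} and~\ref{minor}(ii), there is a vertical or cyclic $3$-separation $(X,\{e\},Y)$ such that $S=X\cup e$ has $S^\circ\subseteq U$. By Lemma~\ref{interior}, $e\in\clb(S^\circ)$. So it suffices to show that $S^\circ\subseteq F$.

This follows from Proposition~\ref{local} if $S$ is thick, and from Lemma~\ref{fanabsorb}(i) if $S$ is a pendant fan. In the remaining case, $S$ is a fan with an internal element $f$ at which there is a rigid path $(A,\{f\},B)$. As $f$ is $N$-flexible, Lemma~\ref{minor}(ii) lets us assume that $(A\cup f)^\circ\subseteq U$. Proposition~\ref{local} gives $(A\cup f)\cap U\subseteq F$. Now Lemma~\ref{fanabsorb}(ii), applied to the fan $S$ and the thick set $A\cup f$, gives $S^\circ\subseteq F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{spread}, the set $C$ in Theorem~\ref{generate} is empty. An $N$-revealing element lies in $R-D$, so $\clb(D)\ne D$. As $M$ is simple and cosimple, $|D|\ge2$.
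\end{proof}

\begin{proof}[Proof of Theorem~\ref{width}]
If every element is elastic, then $k=|E|\ge8$, and every set $X$ has $\lambda(X)\le k/2\le k-2$. So assume that there is a vertical or cyclic $3$-separation $(X,\{e\},Y)$, and choose it to be rigid if $M$ has a rigid element. Then each $S\in\{X\cup e,Y\cup e\}$ is thick or is a pendant fan.

Apply Proposition~\ref{local} or Lemma~\ref{fanabsorb}(i) with $U=S^\circ$, noting that (S2) is vacuous. Together with Lemma~\ref{interior}, this gives an ordering of $S$ that begins with the elastic elements of $S^\circ$, ends with $e$, and has every later element in the closure or coclosure of its predecessors. Let $j(S)$ be the number of elastic elements in $S^\circ$. Then $j(S)\ge2$, and every initial segment $I$ of the ordering has $\lambda(I)\le j(S)$.

As $j(X\cup e)+j(Y\cup e)\le k$, we have $k\ge4$ and $j(S)\le k-2$. Follow the ordering of $X\cup e$ by the reverse of the ordering of $Y$. Every initial segment of the resulting ordering of $E$ is $(k-1)$-separating.
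\end{proof}

It remains to treat the matroids excluded by our standing assumption on rank and corank.

\begin{proposition}\label{lowrank}
Let $M$ be a $3$-connected matroid with rank or corank at most three and no $5$-element fans, and let $N$ be a $3$-connected minor of $M$. If $M$ has an $N$-revealing element, then it has at least two $N$-elastic elements.
\end{proposition}

\begin{proof}
By duality, let $r(M)\le3$. Then $\si(M/x)$ is $3$-connected for all $x$. So there is a cyclic $3$-separation $(X,\{e\},Y)$ such that $M\del e$ has an $N$-minor. As $r(X)+r(Y)=r(M)+1$, we have $r(M)=3$, and $X$ and $Y$ are segments with at least three elements. Let $X_0=X-\cl(Y)$ and $Y_0=Y-\cl(X)$, and assume that $|X_0|\le|Y_0|=m$. Then $|X_0|\ge2$ and $m\ge3$. The matroid $M\del e$ is a $2$-sum or parallel connection of $U_{2,|X_0|+1}$ and $U_{2,m+1}$. So $U_{2,m+1}$ has an $N$-minor.

We show that each $x\in X_0$ is $N$-elastic. For any $x'\in X_0-x$, we have $(M/x)|(Y_0\cup x')\cong U_{2,m+1}$. If $|X_0|\ge3$, the same argument gives a $U_{2,m+1}$-minor of $M\del x/x'$. If $|X_0|=2$, then $M|\cl(Y)\cong U_{2,m+1}$. Hence $\si(M/x)$ and $\co(M\del x)$ both have $U_{2,m+1}$-minors.

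Suppose that $\co(M\del x)$ is not $3$-connected. Then $E-x$ is the union of two segments, each with at least three elements. One of them contains two elements of $Y_0$, so the other contains $(X_0-x)\cup e$. As $e\notin\cl(X)$, it follows that $X_0=\{x,x'\}$, and that there is a triangle $\{x',e,y\}$ with $y\in\cl(Y)-\cl(X)$. Also $\{x,x',e\}=E-\cl(Y)$ is a triad. If $p$ is the third element of $X$, then $(p,x,x',e,y)$ is a fan, a contradiction.
\end{proof}

The condition on fans is needed here. If $M$ is obtained by adding a point freely to a $3$-point line of $M(K_4)$, then $M$ has $U_{2,4}$-revealing elements but no $U_{2,4}$-elastic elements.

\section{Matroids with Few $N$-Elastic Elements}\label{sec:few}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $D$ be the set of $N$-elastic elements. Suppose first that $k\le1$. Then $\clb(D)=D$. By Theorem~\ref{generate}, there is a pendant $\Theta$-separator $P$ whose core $Z$ consists of $N$-flexible elements. The strand $Z$ has deficiency at most one. So (i) holds unless $k=0$ and some $z\in Z$ has no partner.

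In that case $z$ is not elastic, so $|Z|=3$ by Lemma~\ref{twopartners}. Thus $P$ is a pendant fan $(f_1,\ldots,f_5)$ with $z=f_3$. By Lemma~\ref{short}(ii), after possibly reversing $P$, there is a pendant fan $(f_0,f_1,\ldots,f_5)$. In the strand $\{f_1,f_2,f_3\}$, the element $f_3$ has partner $f_0$. So $f_1$ is $N$-flexible by Lemma~\ref{spread}, and (ii) holds.

Now suppose that $k\ge2$ and that (i) and (iii) both fail. The triangle of a $4$-element fan with $N$-flexible internal elements is an $N$-flexible strand of deficiency at most two. Hence
\begin{equation}\label{eq:nofan}
\text{no $4$-element fan has both internal elements $N$-flexible.}
\end{equation}
Call a thick set \emph{good} if its interior consists of $N$-flexible elements. Let $x$ be $N$-revealing, or $N$-flexible and not elastic. By Lemmas~\ref{vertical} and~\ref{minor}(ii), together with \eqref{eq:nofan},
\begin{equation}\label{eq:good}
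\text{there is a good set $S$ with $x\in S-S^\circ$.}
\end{equation}
In particular, good sets exist. We next prove the following claim.

\smallskip
\emph{For every good set $S_0$, there is a strand $L\supseteq D$ such that exactly one element of $L-D$ has no partner, and this element lies in $S_0^\circ$.}
\smallskip

Choose a smallest thick set $S$ with $S^\circ\subseteq S_0^\circ$. By Lemma~\ref{interior}, $S^\circ\ne\emptyset$. Outcome (a) of Proposition~\ref{structure} is excluded by minimality, and outcome (b) by \eqref{eq:nofan}.

Suppose that $S=S^\circ$. As (iii) fails, some $f\in S$ is not elastic. So (e) holds for $f$, and $S-f\subseteq D$. Up to duality, $S$ is a cocircuit that is the union of two segments $L_1$ and $L_2$, each with at least three elements, meeting in $f$. By orthogonality, the strand $\cl(L_1)$ has at most one element outside $L_1$. It is therefore $N$-flexible, and it has at most $|L_1|+1\le|S|-1\le k$ elements. This gives (i), a contradiction.

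Thus (c) holds. Up to duality, $S$ is a cocircuit and $S^\circ$ is a segment. By Lemma~\ref{cap}, the strand $L=\cl(S^\circ)$ is $N$-flexible, and its elements without partners lie in $S^\circ$. There are at least $k+1$ of these, as (i) fails. So one of them, say $x$, is not in $D$, and hence is not elastic. By Lemma~\ref{cap} again, $S^\circ-x\subseteq D$. Since $|S^\circ|\ge k+1$, we get $D=S^\circ-x$. This proves the claim.

At most one strand contains $D$. Indeed, $|D|\ge2$, and distinct strands sharing two elements are the triangle and triad of a $4$-element fan with those two elements internal. This would contradict \eqref{eq:nofan}. So the element $x$ in the claim is the same for every good set. It is $N$-flexible, is not elastic, and lies in the interior of every good set. This contradicts \eqref{eq:good}.
\end{proof}

We finish with examples, all from one construction. Let $G$ be a $3$-connected matroid of rank at least three, represented by points spanning a flat $V_1$ of a real projective space. Let $\ell$ be a line spanned by points of $G$, and let $e$ be a point of $G$ on $\ell$. Obtain $S$ from $E(G)$ by discarding some, possibly none, of the points of $\ell$ other than $e$. As $G$ is $3$-connected, $S-\ell$ spans $V_1$.

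Put $\rho=|S|+4$. Take a rank-$\rho$ flat $V_2$ with $V_1\cap V_2=\ell$, and place a set $Y$ of $2\rho$ points freely in $V_2$. Let $M$ be the matroid on $S\cup Y$, and let $N=U_{\rho-1,\,2\rho+1}$. The rank and corank of $M$ are at least four. Its triangles lie in $S$. A cocircuit that meets $V_2$ contains more than $\rho$ points of $Y$. So the triads of $M$ are precisely the triads of $G$ that avoid $\ell$.

\begin{lemma}\label{construction}
The matroid $M$ is $3$-connected, the element $e$ is $N$-revealing, and every element of $S^\circ$ is $N$-flexible. Every $N$-elastic element lies in $S-\ell$.
\end{lemma}

\begin{proof}
Suppose that $(A,B)$ partitions $E(M)$ with $\lambda_M(B)<\min\{2,|A|,|B|\}$. We may assume that $|A\cap Y|\ge\rho$, so $A$ spans $V_2$. Let $B_1=B-V_2$. Then $A$ spans $E(G)-B_1$, so $\lambda_G(B_1)\le\lambda_M(B)\le1$. Hence $|B_1|\le1$. Now $A$ spans $V_1$ as well, so $\lambda_M(B)=r(B)\ge\min\{2,|B|\}$, a contradiction. Thus $M$ is $3$-connected.

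For each $x\in S\cap\ell$, the partition $(S-x,\{x\},Y)$ is a vertical $3$-separation, so $x$ is not elastic. Moreover, $M/e$ is a $2$-sum in which the part containing $Y$ is isomorphic to $N$. So $e$ is $N$-revealing.

Suppose that $y\in Y$ and that $M\del y$ has a minor $N'\cong N$. Then $\lambda_{N'}(S\cap E(N'))\le2$. As $N'$ is uniform with rank and corank at least three, and has at least three elements outside $S$, we get $|S\cap E(N')|\le2$. Counting elements, $E(N')$ consists of $Y-y$ and two elements of $S$. The set $Y-y$ has rank $\rho$ in $M\del y$ and rank at most $\rho-1$ in $N'$, and its corank is no larger in $N'$ than in $M\del y$. Hence $\lambda_{N'}(Y-y)\le1$, a contradiction.

So no element of $Y$ is $N$-flexible. As $(Y\cup e)^\circ$ is a non-empty subset of $Y$, Lemma~\ref{minor}(ii) shows that every element of $S^\circ$ is $N$-flexible.
\end{proof}

For the first family of examples, let $k\ge0$ and $n\ge\max\{4,2k\}$. Represent $\Theta_n$ by taking a basis $Z$ and a freely placed line $\ell$, with $w_i$ the point where $\ell$ meets the span of $Z-z_i$. Form $G$ by adding a further point $e$ to $\ell$, and discard $k$ of the points $w_i$. The strands of $M$ are $Z$, of deficiency $k$, and $S\cap\ell$, of deficiency $n-k+1>k$. No triangle meets a triad.

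Since $Z\cup e$ is a circuit, $Z\subseteq S^\circ$. By Lemmas~\ref{strand}, \ref{twopartners}, and~\ref{construction}, the $N$-elastic elements are exactly the $k$ elements of $Z$ without partners. They form an independent set, so they contain no non-empty set whose complement is coclosed. Thus (i) is the only outcome of Theorem~\ref{count} that holds, and its bound cannot be lowered. When $k=2$, there are no $\Theta$-separators, so the bound in Theorem~\ref{main} is attained. When $k\le1$, the conclusion of Theorem~\ref{main} fails.

For the second example, let $G$ be the cycle matroid of the wheel with four spokes. Let $\ell$ be the line of one of its triangles, and discard the rim element of that triangle. Then $S$ is a $7$-element fan of $M$. Each of its elements has a partner in some strand, so $M$ has no $N$-elastic elements. The only strands are the three triangles and two triads of $S$, and none has deficiency zero. So outcome (ii) cannot be omitted. Here every $\Theta$-separator is a $5$-element fan, so pendant fans cannot be allowed in Theorem~\ref{main} either.

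Lastly, let $G$ consist of three points on a line $\ell$ and four further points placed freely in a plane containing $\ell$. Discard the two points of $\ell$ other than $e$. Then $M$ has no strands and at most four $N$-elastic elements. By Theorem~\ref{count}, it has exactly four. So outcome (iii) cannot be omitted, and the number four in it cannot be increased.

\begin{thebibliography}{99}

\bibitem{bix82} R.~E. Bixby, A simple theorem on $3$-connectivity, \emph{Linear Algebra Appl.} 45 (1982), 123--126.

\bibitem{bosw} N. Brettell, J. Oxley, C. Semple, and G. Whittle, The excluded minors for $2$- and $3$-regular matroids, arXiv:2206.15188.

\bibitem{bre14} N. Brettell and C. Semple, A splitter theorem relative to a fixed basis, \emph{Ann. Comb.} 18 (2014), 1--20.

\bibitem{cos} J.~P. Costalonga, A splitter theorem on $3$-connected matroids, arXiv:1405.6454.

\bibitem{dru21} G. Drummond, Z. Gershkoff, S. Jowett, C. Semple, and J. Singh, Elastic elements in $3$-connected matroids, \emph{Electron. J. Combin.} 28(2) (2021), \#P2.39, with corrigendum; arXiv:2010.01797.

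\bibitem{dru23} G. Drummond and C. Semple, A splitter theorem for elastic elements in $3$-connected matroids, \emph{Electron. J. Combin.} 30(2) (2023), \#P2.12; arXiv:2207.08981.

\bibitem{ox11} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{oxl00} J. Oxley, C. Semple, and D. Vertigan, Generalized $\Delta$--$Y$ exchange and $k$-regular matroids, \emph{J. Combin. Theory Ser. B} 79 (2000), 1--65.

\bibitem{oxl08} J. Oxley, C. Semple, and G. Whittle, Maintaining $3$-connectivity relative to a fixed basis, \emph{Adv. in Appl. Math.} 41 (2008), 1--9.

\bibitem{sey80} P.~D. Seymour, Decomposition of regular matroids, \emph{J. Combin. Theory Ser. B} 28 (1980), 305--359.

\bibitem{tut66} W.~T. Tutte, Connectivity in matroids, \emph{Canad. J. Math.} 18 (1966), 1301--1324.

\bibitem{whi13} G. Whittle and A. Williams, On preserving matroid $3$-connectivity relative to a fixed basis, \emph{European J. Combin.} 34 (2013), 957--967.

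\end{thebibliography}

\end{document}
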